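\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=0.95in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Entropy Solutions of the Sedimentation--Consolidation System]{Entropy Solutions of the Multidimensional\\ Sedimentation--Consolidation System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
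We study the standard continuum model of a settling suspension, in which a strongly degenerate parabolic equation for the solids concentration is coupled to the Stokes system. We prove that global entropy solutions exist in every bounded Lipschitz vessel in two or three dimensions, for all measurable initial concentrations, with concentration-dependent viscosity and no nondegeneracy condition on the settling flux. To our knowledge, existence for this coupled problem was open. The main step is to show that the walls cannot emit oscillations. We then locate the regularity threshold for uniqueness for planar ideal suspensions of constant viscosity. Data of bounded variation have a unique and stable entropy solution, on a torus or in a smooth convex vessel. On the torus, however, every smooth nonlinear flux admits a datum with a continuum of entropy solutions, and this datum belongs to $W^{s,1}$ for every $s<1$. It consists of thin vertical stripes, and it can start to move spontaneously because tilting the stripes creates shocks whose dissipation drives a flow that tilts them further.
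\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the following model for a suspension of small particles settling in a vessel $\Omega\subset\R^d$, $d\in\{2,3\}$:
\begin{equation}\label{e:sys}
\left\{
\begin{aligned}
&\p_t c+\Div\big(cu+f(c)e\big)=\Delta A(c),\\
&-\Div\big(\mu(c)(\nabla u+\nabla u^T)\big)+\nabla p=c\,e,\qquad \Div u=0,\\
&u=0\quad\text{and}\quad \big(f(c)e-\nabla A(c)\big)\cdot n=0\quad\text{on }\p\Omega.
\end{aligned}
\right.
\end{equation}
The unknowns are the solids concentration $c\in[0,1]$, measured relative to close packing, and the velocity $u$ and pressure $p$ of the mixture. The unit vector $e$ points in the direction of gravity, $n$ is the outer normal, and $\mu$ is the viscosity. The function $f\ge0$ is Kynch's \emph{settling flux}. The function $A$ accounts for \emph{consolidation} of the sediment, and it vanishes below the concentration $c_*$ at which particles come into contact. The suspension is called \emph{ideal} if $A\equiv0$.

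In one dimension the velocity vanishes, and \eqref{e:sys} is a well-understood scalar equation. Convection is essential in higher dimensions; for example, it makes a suspension settle faster when its container is tilted. System \eqref{e:sys} is widely simulated for this reason, but as far as we know neither existence nor uniqueness of its entropy solutions has been established. The basic obstruction is that the nonlinear flux acts in a single direction. Where $c\le c_*$, the first equation is a family of one-dimensional conservation laws, one on each vertical line, which interact only through the nonlocal velocity. Nothing regularizes $c$ across these lines. Indeed, on a torus every function of the horizontal variables with values in $[0,c_*]$ is a steady state.

\subsection{Main results} We describe our three theorems here. Section \ref{ss:background} relates them to earlier work, and Section \ref{ss:defs} gives the definitions and hypotheses.

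\subsubsection{Uniqueness and stability for $BV$ data}
Theorem \ref{t:unique} concerns planar ideal suspensions of constant viscosity, on a torus or in a smooth convex vessel. If $c_0\in BV$, its entropy solution is unique among all entropy solutions and depends H\"older continuously on the datum in $L^1$. To propagate the $BV$ bound up to a curved wall, we fill the space above the vessel with clear liquid and the space below it with packed solid. This turns the boundary value problem into a problem on the whole plane.

\subsubsection{Existence for the full model}
Theorem \ref{t:exist} gives a global entropy solution of \eqref{e:sys} for every measurable $c_0$, in any bounded Lipschitz domain, with consolidation and variable viscosity included. The issue is strong compactness of the concentration, since the velocity is only in $H^1$ and no $BV$ bound is available. Doubling the variables shows that oscillations are not created in the interior. The harder step, Proposition \ref{p:wall}, shows that they do not enter through the wall. The boundary condition only says that the settling and diffusive fluxes cancel. We prove by a blow-up argument that, at almost every point where oscillations could enter, each of the two fluxes vanishes separately.

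\subsubsection{Nonuniqueness just below $BV$}
Theorem \ref{t:nonunique} shows that $BV$ cannot be replaced in Theorem \ref{t:unique} by $W^{s,1}$ for any $s<1$. We construct a periodic datum with
\begin{equation}\label{e:modulus}
\|c_0(\cdot+h)-c_0\|_{L^1}\le C|h|\log^6(1/|h|),\qquad |h|\le\tfrac12,
\end{equation}
that has a continuum of entropy solutions. For a prescribed Lipschitz velocity the conservation law has a unique entropy solution, and for $f\equiv0$ the coupled system has a unique solution for all bounded data \cite{Leblond}. The failure therefore needs both shocks and coupling.

The mechanism is as follows. Consider a thin vertical sheet containing $N$ jumps of the concentration. Tilt it slightly, and let $\tau(t,z)$ be the time integral of its slope at depth $z$. Some jumps open into rarefactions and the others become shocks, and this changes the settling flux through the sheet by an amount of order $N\tau$. Solids then accumulate at certain depths, and their weight drives a flow that tilts the neighboring sheets. For a suitable array of sheets, the first Fourier mode of $\tau$ approximately solves $\p_t^3\tau=CN\tau$ with $C>0$. Our datum has about $\log^6(1/y)$ jumps visible at amplitude $y$. Hence $\dot y\approx y\log^2(1/y)$, and this equation has solutions that leave zero in finite time.

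\subsubsection{What is not covered}
We do not prove uniqueness for regular data in three dimensions, or with variable viscosity or consolidation. The counterexample is periodic and does not involve walls.

\subsection{Background: sedimentation models; zero-flux problems; rough and nonlocal velocities}\label{ss:background}

\subsubsection{The model}
The one-dimensional theory of ideal suspensions is due to Kynch \cite{Kynch}; see \cite{BEK} for one-dimensional problems with consolidation. Enhanced settling in inclined vessels was observed by Boycott \cite{Boycott} and analyzed by Acrivos and Herbolzheimer \cite{AH}. The multidimensional equations with consolidation were derived by B\"urger, Wendland, and Concha \cite{BWC}. Numerical methods for \eqref{e:sys} and close variants appear in \cite{BRST,BRT,CG}, among many other works.

The closest analytical predecessor is the paper of B\"urger, Liu, and Wendland \cite{BLW}, which treats variants of the coupled system by energy methods. Alvarez, Gatica, and Ruiz-Baier \cite{AGR} prove solvability of a steady flow--transport problem with diffusion. Energy estimates control $\nabla A(c)$, so they give no compactness in the range $c\le c_*$, where the settling takes place.

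\subsubsection{Zero-flux boundary conditions}
Without convection, B\"urger, Frid, and Karlsen \cite{BFK} proved wellposedness of the hyperbolic zero-flux problem for genuinely nonlinear fluxes, using Vasseur's strong traces \cite{Vasseur}. Andreianov and Karimou Gazibo \cite{AG1,AG2} treated degenerate diffusion. Their existence proof also uses genuine nonlinearity, which fails for the flux $f(c)e$ when $d\ge2$. They identify the low regularity of the boundary flux as the obstacle to reducing Young measure solutions to functions. Frid and Li \cite{FL} handle product domains in which diffusion does not act across the zero-flux part of the boundary. Proposition \ref{p:wall} overcomes this obstacle for \eqref{e:sys}. The idea of blowing up at almost every boundary point comes from \cite{Vasseur}.

\subsubsection{Rough and nonlocal velocities}
Our interior compactness argument combines the methods of Kru\v zkov \cite{Kruzkov}, DiPerna \cite{DiPerna}, and DiPerna and Lions \cite{DL}. Ben Belgacem and Jabin \cite{BJ} obtained quantitative compactness for nonlinear continuity equations with Sobolev velocities in the whole space. Chodron de Courcel \cite{Chodron} proved uniqueness for nonlocal conservation laws with kernels in $L^\infty\cap BV$; the Stokes kernel is unbounded, and we use a logarithmic estimate in the manner of Yudovich \cite{Yudovich}.

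For $f\equiv A\equiv0$ and constant $\mu$, \eqref{e:sys} is the transport--Stokes system of dilute suspensions \cite{Hofer,Mecherbet}, which is well posed for bounded and even some unbounded densities \cite{Leblond,MS}. Weak solutions with density-dependent viscosity are constructed in \cite{CL}. Finally, deriving nonuniqueness from an instability whose rate diverges at the initial time is a known strategy, used for forced fluid equations in \cite{Vishik,ABC}. Our example has no external force beyond gravity and is not self-similar.

\subsection{Standing assumptions and entropy solutions}\label{ss:defs}

The domain $\Omega$ is a bounded Lipschitz domain or a flat torus. We always assume the following.
\begin{itemize}
\item $f:[0,1]\to[0,\infty)$ is Lipschitz and $f(0)=f(1)=0$.
\item $A$ is Lipschitz, zero on $[0,c_*]$, and strictly increasing on $[c_*,1]$, for some $c_*\in[0,1]$. Ideal suspensions have $c_*=1$.
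\item $\mu:[0,1]\to(0,\infty)$ is continuous.
\end{itemize}
For measurable $c:\Omega\to[0,1]$, let $\cS[c]\in H^1_0(\Omega)$ be the weak solution of the Stokes problem in \eqref{e:sys}. On a torus we subtract from $ce$ its mean and require $\int u=0$. By Korn's inequality and dominated convergence, $\cS$ is bounded and continuous from $L^1(\Omega;[0,1])$ to $H^1$.

The Kru\v zkov flux is $q(a,k)=\sgn(a-k)(f(a)-f(k))$. Since $f\ge0$,
\begin{equation}\label{e:q}
|q(a,k)|\le\min\big\{\|f'\|_\infty|a-k|,\ f(a)+f(k)\big\}.
\end{equation}

\begin{definition}\label{d:sol}
An \emph{entropy solution} of \eqref{e:sys} with datum $c_0$ is a function $c\in C([0,\infty);L^1(\Omega))$ with $0\le c\le1$, $c(0)=c_0$, and $A(c)\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$, such that the following hold with $u(t)=\cS[c(t)]$.
\begin{enumerate}[label=(\alph*)]
\item For every $\zeta\in C_c^\infty((0,\infty)\times\overline\Omega)$,
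\begin{equation}\label{e:weak}
\int_0^\infty\!\!\int_\Omega c\,\p_t\zeta+\big(cu+f(c)e-\nabla A(c)\big)\cdot\nabla\zeta\dd x\dd t=0.
\end{equation}
\item For every $k\in[0,1]$, in distributions on $(0,\infty)\times\Omega$,
\begin{equation}\label{e:entropy}
\p_t|c-k|+\Div\big(|c-k|u+q(c,k)e\big)\le\Delta|A(c)-A(k)|.
\end{equation}
\end{enumerate}
\end{definition}

\subsection{Notation}
We write $\|\cdot\|_p$ for $L^p$ norms. We fix a smooth, radial, radially nonincreasing function $b$ of integral one that is positive exactly on the open unit ball, and put $b_\delta=\delta^{-d}b(\cdot/\delta)$. Apart from the symbols introduced so far, notation is local to each section.

\section{Uniqueness and stability}\label{s:unique}

\begin{theorem}\label{t:unique}
Let $d=2$, let $A\equiv0$, and let $\mu$ be constant. Let $\Omega$ be a flat torus or a smooth bounded convex domain. Let $c$ and $\widetilde c$ be entropy solutions with data $c_0\in BV(\Omega)$ and $\widetilde c_0$. Then for every $T>0$ we have $c\in L^\infty(0,T;BV(\Omega))$ and
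\begin{equation}\label{e:stab}
\|c(t)-\widetilde c(t)\|_1\le C\|c_0-\widetilde c_0\|_1^{\exp(-Ct)},\qquad 0\le t\le T,
\end{equation}
where $C$ depends only on $T$, $\Omega$, $f$, $\mu$, and $\|c_0\|_{BV}$. In particular, $c_0$ has at most one entropy solution.
\end{theorem}

We first record two consequences of doubling the variables, which we use again in Section \ref{s:non}. We then remove the boundary and estimate the velocity.

\subsection{Doubling of the variables}
Let $X$ be $\R^2$ or a flat two-dimensional torus, and put $\theta(x)=\exp(-|x|)$ or $\theta=1$, respectively. Let $u$ be a bounded, continuous, divergence-free field on $[0,T]\times X$ that is $\Lambda$-Lipschitz in $x$. Let $\cE$ be a nonnegative Radon measure. We say that $v\in C([0,T];L^1_{\rm loc}(X))$, $0\le v\le1$, \emph{solves the scalar law for $u$ with error $\cE$} if
\[
\p_t|v-k|+\Div\big(|v-k|u+q(v,k)e\big)\le\cE\qquad\text{for all }k\in[0,1].
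\]
We also put $\omega(g;\delta)=\iint|g(x)-g(y)|\,\theta(x)b_\delta(x-y)\dd x\dd y$.

\begin{lemma}\label{l:kato}
Let $c$ and $v$ solve the scalar law for $u$ with errors $0$ and $\cE$, respectively. Then
\begin{gather}
\p_t|c-v|+\Div\big(|c-v|u+q(c,v)e\big)\le\cE,\label{e:kato}\\
\omega(c(t);\delta)\le \exp(Ct)\,\omega\big(c(0);\exp(\Lambda t)\delta\big),\label{e:omega}
\end{gather}
where $C$ depends only on $\Lambda$, $\|u\|_\infty$, and $\|f'\|_\infty$.
\end{lemma}

\begin{proof}
Write $V=|c(t,x)-v(t,y)|$. Kru\v zkov's argument \cite{Kruzkov,BP}, after the two time variables are identified, gives
\[
\p_tV+\Div_x\big(u(t,x)V\big)+\Div_y\big(u(t,y)V\big)+e\cdot(\nabla_x+\nabla_y)q\big(c(t,x),v(t,y)\big)\le \mathrm{d}x\otimes\cE .
\]
Test with $\zeta(t,x)b_\delta(x-y)$. Since $\Div u=0$,
\begin{equation}\label{e:comm}
\int\big(u(t,x)-u(t,y)\big)\cdot\nabla b_\delta(x-y)\dd y=0 .
\end{equation}
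In the only term containing $\nabla b_\delta$ we may therefore replace $V$ by $V-|c(t,x)-v(t,x)|$. That term is then bounded by $C\Lambda\sup_{|h|\le\delta}\|v(\cdot,\cdot+h)-v\|_{L^1(\operatorname{supp}\zeta)}$. Letting $\delta\to0$ proves \eqref{e:kato}.

For \eqref{e:omega}, take $v=c$ and test on $0<s<t$ with $\theta(x)b((x-y)/\delta(s))$, where $\delta(s)=\delta\exp(\Lambda(t-s))$. Writing $h=(x-y)/\delta(s)$, we have
\[
\big(\p_s+u(s,x)\cdot\nabla_x+u(s,y)\cdot\nabla_y\big)b(h)\le-\Lambda|h||\nabla b(h)|+\Lambda|h||\nabla b(h)|=0 .
\]
Since $|\nabla\theta|\le\theta$, Gr\"onwall's inequality gives \eqref{e:omega}.
\end{proof}

\subsection{Removal of the boundary}
For constant $\mu$ and smooth $\Omega$, the operator $\cS$ is linear and maps $L^4$ boundedly into $W^{2,4}\subset C^1$ \cite[Chapter IV]{Galdi}. The velocity of an entropy solution is thus continuous and uniformly Lipschitz in $x$.

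\begin{lemma}\label{l:extend}
In the setting of Theorem \ref{t:unique}, let $\Omega$ be a convex domain and $c$ any entropy solution. Extend $u$ by zero. Extend $c$ by $1$ on $\{x+se:x\in\Omega,\ s>0\}\setminus\Omega$ and by $0$ on the rest of $\R^2\setminus\Omega$. Then $c$ solves the scalar law for $u$ on $\R^2$ with error $0$.
\end{lemma}

\begin{proof}
Let $\chi_h=\min\{1,\dist(\cdot,\p\Omega)/h\}$, let $\Omega_h\subset\Omega$ be the layer where $\chi_h<1$, and put $n=-\nabla\dist(\cdot,\p\Omega)$ there. Test \eqref{e:weak} with $\varphi(t)(e\cdot n)(1-\chi_h)$. This gives $h^{-1}\iint_{\Omega_h}\varphi f(c)(e\cdot n)^2\to0$. By the Cauchy--Schwarz inequality, $h^{-1}\iint_{\Omega_h}f(c)|e\cdot n|\to0$ locally in time.

Now test \eqref{e:entropy} with $\zeta\chi_h$, where $0\le\zeta\in C_c^\infty((0,\infty)\times\R^2)$. Using \eqref{e:q} and $u|_{\p\Omega}=0$, we get in the limit
\[
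\int\!\!\int_\Omega|c-k|(\p_t\zeta+u\cdot\nabla\zeta)+q(c,k)\,e\cdot\nabla\zeta\ge-f(k)\int\!\!\int_{\p\Omega}\zeta\,|e\cdot n| .
\]
Outside $\Omega$, the function $q(c,k)$ equals $-f(k)$ below the vessel and $f(k)$ elsewhere. By convexity, these are its exterior values along $\p\Omega$ where $e\cdot n>0$ and $e\cdot n<0$, respectively. The corresponding integral over $\R^2\setminus\Omega$ therefore equals $f(k)\iint_{\p\Omega}\zeta|e\cdot n|$. Add the two.
\end{proof}

\subsection{The stability estimate}
We claim that if $|g|\le1$ and $D=\|g\|_1$, then
\begin{equation}\label{e:log}
\|\cS[g]\|_\infty\le CD\log(2+1/D).
\end{equation}
On a torus this follows from the logarithmic bound on the Green function. In a domain we may assume $D$ is small. Put $r=2+1/\log(1/D)$, and write $g=\Div F$ with $F=\frac{x}{2\pi|x|^2}*(g1_\Omega)$. Splitting the kernel at $|x|=\sqrt D$ and using Young's inequality gives $\|F\|_r\le CD(r-2)^{-1/2}$. The Stokes estimate $\|\nabla\cS[g]\|_r\le C\|F\|_r$ \cite[Chapter IV]{Galdi} holds uniformly for $r\in[2,3]$, by interpolation. Finally, $|u|\le C|x|^{-1}*|\nabla u|$ for $u\in H_0^1$, so H\"older's inequality gives $\|u\|_\infty\le C(r-2)^{-1/2}\|\nabla u\|_r$. These three bounds prove \eqref{e:log}.

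\begin{proof}[Proof of Theorem \ref{t:unique}]
If $\Omega$ is a domain, extend both solutions by Lemma \ref{l:extend}. We have $\omega(c_0;\delta)\le C\delta$ for small $\delta$. By \eqref{e:omega} the same holds for $c(t)$, so $|\nabla c(t)|(\overline\Omega)\le C$ for $t\le T$.

Since $\big|\nabla|c-k|\big|\le|\nabla c|$ as measures, $c$ solves the scalar law for $\widetilde u$ with error $|u-\widetilde u||\nabla c|$. Put $D(t)=\|c(t)-\widetilde c(t)\|_1$. Then \eqref{e:kato} and \eqref{e:log} give
\[
D(t)\le D(0)+C\int_0^tD(s)\log\big(2+1/D(s)\big)\dd s,
\]
and \eqref{e:stab} follows from Osgood's lemma.
\end{proof}

\section{Existence of entropy solutions}\label{s:exist}

\begin{theorem}\label{t:exist}
Let $d\in\{2,3\}$, and let $\Omega$, $f$, $A$, and $\mu$ be as in Section \ref{ss:defs}. For every measurable $c_0:\Omega\to[0,1]$, system \eqref{e:sys} has an entropy solution with datum $c_0$.
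\end{theorem}

We construct viscous approximations in Section \ref{ss:approx} and derive equations for their Young measure in Section \ref{ss:young}. Section \ref{ss:wall} treats the wall, and Section \ref{ss:finish} completes the proof. By a diagonal argument, it is enough to work on a fixed interval $[0,T]$.

\subsection{Approximate solutions}\label{ss:approx}
Extend $f$ by zero. Choose smooth $A_j$ with $A_j(0)=0$ and $1/j\le A_j'\le C$, converging uniformly to $A$ on $[0,1]$. Consider
\begin{equation}\label{e:approx}
\p_tc_j+\Div\big(c_ju_j+f(c_j)e\big)=\Delta A_j(c_j),\qquad u_j(t)=\cS\big[c_j((t-1/j)_+)\big],
\end{equation}
with the zero-flux condition and $c_j(0)=c_0$. On successive intervals of length $1/j$, this is a uniformly parabolic equation with a given drift in $L^\infty(H^1_0)$. If $c_j$ is truncated to $[0,1]$ in the drift term, Schauder's theorem gives a weak solution with $c_j\in L^2(H^1)$ and $\p_tc_j\in L^2((H^1)^*)$. Testing with $(c_j-1)_+$ and $(-c_j)_+$ shows that $0\le c_j\le1$, so the truncation is inactive. Testing with $A_j(c_j)$ shows that $A_j(c_j)$ is bounded in $L^2(0,T;H^1)$. Each $c_j$ satisfies \eqref{e:entropy} with $A_j$ and $u_j$.

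We also need a doubled inequality. Write $c=c_j(t,x)$, $c'=c_j(t,y)$, and $\nabla^+=\nabla_x+\nabla_y$. On $(0,T)\times\Omega\times\Omega$,
\begin{equation}\label{e:double}
\big(\p_t+u_j(t,x)\cdot\nabla_x+u_j(t,y)\cdot\nabla_y\big)|c-c'|+e\cdot\nabla^+q(c,c')\le\nabla^+\!\cdot\nabla^+|A_j(c)-A_j(c')| .
\end{equation}
To see this, subtract the equations for $c$ and $c'$, and multiply by the truncation of $(c-c')/\eps$ to $[-1,1]$. The terms without a favorable sign are bounded by $C_j\int_{\{0<|c-c'|<\eps\}}|\nabla^+(c-c')|(1+|\nabla c'|)$, which tends to zero with $\eps$.

\subsection{The Young measure}\label{ss:young}
By the entropy inequalities, $t\mapsto\int|c_j-k|\zeta\dd x$ has variation bounded uniformly in $j$, for each $k$ and each $0\le\zeta\in C_c^\infty(\Omega)$. By Helly's theorem we may pass to a subsequence along which $c_j(t)$ generates a Young measure $\nu_{t,x}$ for \emph{every} $t$. We may also assume that $u_j\rightharpoonup u$ and $A_j(c_j)\rightharpoonup w$ in $L^2(0,T;H^1)$.

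We use the following product rule, on $\Omega$ and on $\Omega\times\Omega$. Suppose that $g_j$ is uniformly bounded, that $g_j(t)\rightharpoonup g(t)$ for every $t$, and that $h_j\rightharpoonup h$ in $L^2(H^1)$. Then $g_j\to g$ strongly in $L^2(H^{-1})$, and so $g_jh_j\rightharpoonup gh$.

Write $\langle\cdot\rangle$ for integration in $\lambda$ against $\nu_{t,x}$. The product rule gives $\langle\lambda A(\lambda)\rangle=\langle\lambda\rangle\langle A(\lambda)\rangle$. Since $A$ is monotone, $A(\lambda)=w$ on the support of $\nu$. Thus $\nu$ is a Dirac mass where $w>0$, and it is supported in $[0,c_*]$ where $w=0$. Define
\begin{gather*}
\bar c=\langle\lambda\rangle,\qquad\bar f=\langle f\rangle,\qquad\rho_\pm=\langle(\lambda-c_*)_\pm\rangle\ge0,\qquad g=\big\langle1_{\lambda>c_*}(f(\lambda)-f(c_*))\big\rangle,\\
V=\iint|\lambda-\lambda'|\dd\nu_{t,x}(\lambda)\dd\nu_{t,x}(\lambda'),\qquad Q=\iint q(\lambda,\lambda')\dd\nu_{t,x}(\lambda)\dd\nu_{t,x}(\lambda').
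\end{gather*}
Our goal is $V=0$. The structure of $\nu$ and \eqref{e:q} give
\begin{equation}\label{e:structure}
w\rho_-=0,\qquad w=A(c_*+\rho_+),\qquad|g|\le C\rho_+,\qquad V\le2\rho_-,\qquad|Q|\le\min\{CV,2\bar f\}.
\end{equation}

\begin{lemma}\label{l:limit}
There are nonnegative Radon measures $m_1$ on $(0,T)\times\Omega$ and $m_2$ on $[0,T)\times\Omega$ such that
\begin{align}
\p_t\bar c+\Div(\bar cu+\bar fe-\nabla w)&=0,\label{e:mass}\\
\p_t\rho_++\Div(\rho_+u+ge)-\Delta w&=-m_1,\label{e:plus}\\
\p_t\rho_-+\Div\big(\rho_-u+(g-\bar f)e\big)&=-m_1,\label{e:minus}\\
\p_tV+\Div(Vu+Qe)&=-m_2.\label{e:V}
\end{align}
Equation \eqref{e:mass} holds against test functions that need not vanish on $\p\Omega$, and \eqref{e:V} holds with initial value zero.
\end{lemma}

\begin{proof}
The first two equations are the limits of \eqref{e:approx} and of the entropy inequality for $(c_j-c_*)_+$. The third is their difference.

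For the last, pass to the limit in \eqref{e:double}. The pair $(c_j(t,x),c_j(t,y))$ generates $\nu_{t,x}\otimes\nu_{t,y}$, and the product rule handles the drift. Test the result with $\zeta(t,x)b_\delta(x-y)$, where $0\le\zeta\in C_c^\infty([0,T)\times\Omega)$. Replacing $\nu_{t,y}$ by $\nu_{t,x}$ changes each averaged quantity by at most
\[
C\int_0^1\big|\nu_{t,x}([0,\xi])-\nu_{t,y}([0,\xi])\big|\dd\xi .
\]
For $y=x-h$, this tends to zero in $L^2_{\rm loc}$ as $h\to0$. Moreover, $\|u(\cdot,\cdot-h)-u\|_2\le|h|\|\nabla u\|_2$. The term containing $\nabla b_\delta$ therefore tends to zero, by \eqref{e:comm} and the Cauchy--Schwarz inequality. The diffusion term involves $|w(t,x)-w(t,y)|\Delta\zeta$ and the initial term involves $|c_0(x)-c_0(y)|$, so both vanish as $\delta\to0$. What remains is \eqref{e:V}.
\end{proof}

\subsection{No oscillations enter through the wall}\label{ss:wall}
On a torus, integrating \eqref{e:V} already gives $V=0$. Suppose then that $\Omega$ is a domain, and put $\Sigma=(0,T)\times\p\Omega$.

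Let $\chi_h=\min\{1,(\dist(\cdot,\p\Omega)/h-1)_+\}$. Hardy's inequality gives $\iint|u||\nabla\chi_h|\to0$. Also, every weak limit of $|\nabla\chi_h|\dd x$ is bounded by a multiple of surface measure on $\p\Omega$. Testing \eqref{e:minus} and \eqref{e:V} with $\zeta\chi_h$, we see that $m_1$ and $m_2$ are finite up to the wall, locally in time. We also obtain a function $\gamma\in L^\infty(\Sigma)$ such that
\begin{equation}\label{e:trace}
\int\zeta\dd m_2=\int_0^T\!\!\int_\Omega\big(V\p_t\zeta+(Vu+Qe)\cdot\nabla\zeta\big)+\int_\Sigma\gamma\zeta,\qquad\zeta\in C_c^\infty([0,T)\times\R^d).
\end{equation}
Thus $\gamma$ is the rate at which $V$ flows in through the wall.

\begin{prop}\label{p:wall}
We have $\gamma\le0$ almost everywhere on $\Sigma$.
\end{prop}

\begin{proof}
The measure $\vartheta=m_1+m_2+(|\nabla u|^2+|\nabla w|^2)\dd x\dd t$ is locally finite near $\Sigma$ and does not charge $\Sigma$. Hence almost every $P=(t_0,x_0)\in\Sigma$ has the following properties: $\vartheta(B(P,r))=o(r^d)$; the dilates of $\Omega$ about $x_0$ converge to a half-space $H$, together with their surface measures; and $P$ is a Lebesgue point of $\gamma$. Fix such a point, and suppose that $\gamma(P)>0$.

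For any function $\phi$, put $\phi^r(t,x)=\phi(t_0+rt,x_0+rx)$, defined for $x\in\Omega^r=(\Omega-x_0)/r$. The rescaled functions satisfy \eqref{e:mass}--\eqref{e:V} with $w$ replaced by $W^r=w^r/r$, and with measures $m_i^r$ whose mass on bounded sets tends to zero. Both $\nabla w^r$ and $\nabla u^r$ tend to zero in $L^2$ on bounded sets. Since $u^r$ vanishes outside $\Omega^r$, the Poincar\'e and Sobolev inequalities give $u^r\to0$ locally in $L^2_tL^6_x$.

Along a sequence $r\to0$, the bounded functions $V^r,Q^r,\rho_-^r,\bar c^r,\bar f^r$ have weak-$*$ limits on $\R\times H$, which we mark with a superscript $0$. By \eqref{e:trace},
\begin{equation}\label{e:V0}
\int_\R\!\int_H\big(V^0\p_t\zeta+Q^0e\cdot\nabla\zeta\big)+\gamma(P)\int_\R\!\int_{\p H}\zeta=0,\qquad\zeta\in C_c^\infty(\R\times\R^d).
\end{equation}

\emph{Step 1: The set where $w^r=0$ stays large for some time.}
By \eqref{e:V0} and \eqref{e:structure}, $V^0$ is not identically zero, and hence neither is $\rho_-^0$. Choose a ball $B=B(x_1,\delta)$ with $B(x_1,5\delta)\subset H$, and $\zeta_1\in C_c^\infty(B;[0,1])$, such that $t\mapsto\int\zeta_1\rho_-^0\dd x$ is not zero almost everywhere.

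By \eqref{e:minus}, the derivative of $t\mapsto\int\zeta_1\rho_-^r\dd x$ is a uniformly bounded function plus a measure whose mass tends to zero locally. These functions therefore converge in $L^\infty_{\rm loc}$ to a Lipschitz function. So there are a bounded open interval $I$ and $a>0$ such that, for small $r$,
\begin{equation}\label{e:holes}
\int\zeta_1\rho_-^r(t)\dd x\ge a\qquad\text{for a.e. }t\in I .
\end{equation}
Since $w\rho_-=0$, the function $w^r(t)$ vanishes on a subset of $B$ of measure at least $a$. Poincar\'e's inequality then gives $w^r\to0$ in $L^2_{\rm loc}(I\times H)$. By \eqref{e:structure}, $\rho_+^r$ and $g^r$ tend to zero there as well.

\emph{Step 2: $W^r$ tends to zero on $B$.}
Let $\Gamma$ be the Newtonian potential with $\Delta\Gamma=b_{3\delta}-\delta_0$, where $\delta_0$ is the Dirac mass at the origin. By Newton's theorem, $\Gamma\in W^{1,1}$ is supported in $\overline{B(0,3\delta)}$. Put
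\[
\psi^r(t)=\Gamma*\big(\zeta_1\rho_-^r(t)\big).
\]
This function is supported in $B(x_1,4\delta)$, and $\psi^r$, $\nabla\psi^r$, and $\Delta\psi^r$ are uniformly bounded. By \eqref{e:minus}, $\p_t\psi^r$ is a uniformly bounded function plus a measure of vanishing mass on $I\times\R^d$. Using $W^r\rho_-^r=0$ and \eqref{e:holes}, we find $a'>0$ such that
\[
W^r\Delta\psi^r=W^r\;b_{3\delta}*(\zeta_1\rho_-^r)\ge a'\,W^r1_B\qquad\text{for a.e. }t\in I.
\]
Fix a nonzero $0\le\varphi\in C_c^\infty(I)$. Test the rescaled \eqref{e:plus} with $\varphi$ times a mollification of $\psi^r$ in time, and then remove the mollification. Since $0\le\rho^r_+\le1$, we obtain
\[
\iint\varphi W^r\Delta\psi^r\le C\int_{\operatorname{supp}\varphi}\int_{B(x_1,4\delta)}\big(\rho_+^r+|g^r|+|u^r|\big)+o(1)\longrightarrow0 .
\]
Thus the nonnegative functions $Z^r=\int\varphi W^r\dd t$ tend to zero in $L^1(B)$.

\emph{Step 3: The diffusive flux vanishes up to the wall.}
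By \eqref{e:mass}, for every $\zeta\in C_c^\infty(\R^d)$,
\begin{equation}\label{e:Z}
\int_{\Omega^r}\nabla Z^r\cdot\nabla\zeta=\int\!\!\int_{\Omega^r}\varphi'\bar c^r\zeta+\varphi\,(\bar c^ru^r+\bar f^re)\cdot\nabla\zeta .
\end{equation}
This is a Neumann problem whose data are bounded in $L^6$ on bounded sets, and $6>d$. Flatten $\p\Omega^r$ by a bi-Lipschitz map and reflect evenly. We get a divergence-form equation with ellipticity constants independent of $r$.

The inhomogeneous Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} bounds the supremum of a nonnegative solution on a ball by a constant times the sum of its infimum and the norms of the data. By Step 2 and Caccioppoli's inequality, $Z^r$ is therefore bounded in $H^1(\Omega^r\cap B(0,R))$ for every $R$. Any limit is harmonic in $H$, by \eqref{e:plus} and Step 1. It vanishes on $B$, so it is zero. Passing to the limit in \eqref{e:Z} gives
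\begin{equation}\label{e:c0}
\int\!\!\int_H\varphi'\bar c^0\zeta+\varphi\bar f^0e\cdot\nabla\zeta=0,\qquad\zeta\in C_c^\infty(\R^d).
\end{equation}

\emph{Step 4: Conclusion.}
Let $H_h$ be the layer of $H$ within distance $h$ of $\p H$, and let $n$ be the outer normal of $H$. Take $0\le\zeta_0\in C_c^\infty(\R^d)$ with $\zeta_0(0)>0$. Use $\zeta=\zeta_0(1-\dist(\cdot,\p H)/h)_+$ in \eqref{e:c0}, and $\varphi\zeta$ in \eqref{e:V0}. As $h\to0$,
\[
\frac{e\cdot n}h\int\!\!\int_{H_h}\varphi\zeta_0\bar f^0\to0,\qquad
\frac{e\cdot n}h\int\!\!\int_{H_h}\varphi\zeta_0Q^0\to-\gamma(P)\int\!\!\int_{\p H}\varphi\zeta_0\ne0 .
\]
This contradicts $|Q^0|\le2\bar f^0$.
\end{proof}

\subsection{Completion of the proof}\label{ss:finish}
Taking $\zeta=\zeta(t)$ nonnegative and nonincreasing in \eqref{e:trace}, we conclude that $V=0$. Hence $c_j$ converges strongly in $L^2((0,T)\times\Omega)$ to a function $c$.

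To make the convergence uniform in time, test \eqref{e:double} with $\chi(x)b_\delta(x-y)$, where $0\le\chi\in C_c^\infty(\Omega)$. Since $u_j$ is bounded in $L^2(H^1)$,
\[
\sup_{t\le T}\iint|c_j(t,x)-c_j(t,y)|\chi(x)b_\delta(x-y)\le C_\chi\sup_{|h|\le\delta}\Big(\|c_0(\cdot+h)-c_0\|_1+\|c_j(\cdot,\cdot+h)-c_j\|_2\Big),
\]
with norms taken over the support of $\chi$. The right side tends to zero with $\delta$, uniformly in $j$. Thus all the $c_j(t)$ lie in one compact subset of $L^1(\Omega)$. Since $\p_tc_j$ is bounded in $L^2((H^1)^*)$, we get $c_j\to c$ in $C([0,T];L^1)$. By continuity of $\cS$, $u_j\to\cS[c]$ in $C([0,T];H^1)$. We can now pass to the limit in \eqref{e:weak} and \eqref{e:entropy}, which proves Theorem \ref{t:exist}. \qed

\section{Nonuniqueness below $BV$}\label{s:non}

\begin{theorem}\label{t:nonunique}
Let $\Omega=(\R/2\pi\Z)^d$, let $e$ be the last coordinate vector, and let $\mu$ be constant. Let $0<\alpha_0<\alpha_1<\alpha_2<c_*$, and assume that $f$ is $C^2$ with $f''\ne0$ on $[\alpha_0,\alpha_2]$. There is a datum $c_0$ with values in $\{\alpha_0,\alpha_1,\alpha_2\}$ that satisfies \eqref{e:modulus} and has a continuum of entropy solutions. One of them is stationary, and another satisfies
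\[
\|c(t)-c_0\|_1\ge\exp(-C/t)\qquad\text{for all small }t>0 .
\]
\end{theorem}

The solutions will take values in $[\alpha_0,\alpha_2]$ and depend only on the first and last coordinates. We may therefore assume that $A\equiv0$ and $d=2$. We write points as $(x,z)$, with $e=(0,1)$.

For a large integer $R$, put $L=R\pi/2$, and let $\mathbb T$ be the quotient of $\R^2$ by the lattice generated by $(0,2\pi)$ and $(L,\pi/2)$. This lattice contains $2\pi R\Z^2$. If $c$ solves \eqref{e:sys} on $\mathbb T$ with viscosity $R^2\mu$, then $c(Rt,Rx,Rz)$ solves it on $\Omega$ with viscosity $\mu$. It is thus enough to work on $\mathbb T$ with an arbitrary viscosity, provided that $L$ is chosen independently of the viscosity. We use the fundamental domain $|x|<L/2$, $z\in\R/2\pi\Z$.

In this section $C$ depends only on $f$ and the $\alpha_i$, while $C_L$ may also depend on $L$ and $\mu$.

\subsection{The datum and its tilted versions}
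Put $x_j=\exp(-j^{1/6})$. Let $j_0$ be a large multiple of $3$, so that
\[
\eps:=\sum_{j\ge j_0}x_j^{1/2}
\]
is small. For $j>j_0$, define $c_0(x)=\alpha_i$ on $(x_j,x_{j-1})$, where $i+j\equiv0\pmod3$. Put $c_0=\alpha_0$ outside $(0,x_{j_0})$. From left to right, the values run through the cycle $\alpha_0\to\alpha_1\to\alpha_2\to\alpha_0$. Let $c_j^-$ and $c_j^+$ be the values to the left and right of $x_j$. The function $c_0$ is a stationary entropy solution, with vertical velocity $u^0=(0,u_2^0(x))$.

For a multiple $N>j_0$ of $3$, let $c_0^N$ be obtained by replacing $c_0$ with $\alpha_0$ on $(0,x_N)$. Its jumps are at $x_j$, $j_0\le j<N$, and they form $(N-j_0)/3$ complete cycles. We have $\|c_0-c_0^N\|_1\le Cx_N$, and $c_0^N$ has variation at most $CN$. Taking $x_N\approx|h|$ proves \eqref{e:modulus}.

Now let a displacement $h(t,z)$ and an integrated slope $\tau(t,z)$ be given $C^1$ functions. For $\xi$ between $c_j^-$ and $c_j^+$, put
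\[
\lambda_j=\begin{cases}\dfrac{f(c_j^+)-f(c_j^-)}{c_j^+-c_j^-}&\text{if }\tau\,(c_j^+-c_j^-)\,f''>0\quad\text{(a shock)},\\[2mm] f'(\xi)&\text{otherwise}\quad\text{(a rarefaction)},\end{cases}
\qquad X_j=x_j+h-\tau\lambda_j,
\]
and define
\begin{equation}\label{e:v}
v^N(t,x,z)=\alpha_0+\sum_{j_0\le j<N}\int_{c_j^-}^{c_j^+}1_{\{x>X_j\}}\dd\xi .
\end{equation}

\begin{lemma}\label{l:v}
Assume that $|X_j|<1$ and $2\|f'\|_\infty|\tau|<x_j-x_{j+1}$ for $j_0\le j<N$.
\begin{enumerate}[label=(\alph*)]
\item There are constants $\beta>0$ and $\beta'\in\R$, depending only on $f$ and the $\alpha_i$, such that
\[
\int(v^N-c_0^N)\dd x=0,\qquad\int\big(f(v^N)-f(c_0^N)\big)\dd x=\frac{N-j_0}3\big(\beta\tau+\beta'|\tau|\big).
\]
\item If $u$ is as in Lemma \ref{l:kato} and $|u_2|\le1$, then $v^N$ solves the scalar law for $u$ with error
\begin{equation}\label{e:error}
\cE=C\Big(|u_1-h_t|+|\tau_t-h_z|+|u_2||h_z|+|\tau_z|+|\tau_t|1_{\{\tau\tau_t<0\}}\Big)|\p_xv^N| .
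\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The position $X_j$ is nondecreasing as $\xi$ moves from $c_j^-$ to $c_j^+$, and the ranges for different $j$ are disjoint. So for Lipschitz $\phi$, the function $\phi(v^N)$ is given by \eqref{e:v} with $\phi(\alpha_0)$ in place of $\alpha_0$ and $\phi'(\xi)\dd\xi$ in place of $\mathrm d\xi$. As the cycles are complete, the terms containing $h$ cancel when we integrate in $x$:
\[
\int\big(\phi(v^N)-\phi(c_0^N)\big)\dd x=\tau\sum_j\int_{c_j^-}^{c_j^+}\phi'(\xi)\lambda_j\dd\xi .
\]
For $\phi(\xi)=\xi$, the sum is $\sum_j(f(c_j^+)-f(c_j^-))=0$.

For $\phi=f$, use $\int f'\lambda_j=\int(f')^2-\int(f'-\lambda_j)^2$, and put $\Delta_{ik}=\min_{\lambda\in\R}\int_{\alpha_i}^{\alpha_k}(f'-\lambda)^2$. One cycle contributes $-\tau(\Delta_{01}+\Delta_{12})$ if $\tau f''>0$, and $\tau\Delta_{02}$ if $\tau f''<0$. This gives (a) with
\[
2\beta=\Delta_{02}-\Delta_{01}-\Delta_{12}.
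\]
This number is positive because $f'$ has different means on $[\alpha_0,\alpha_1]$ and $[\alpha_1,\alpha_2]$.

For (b), the same representation gives
\[
\p_t|v^N-k|+\Div\big(|v^N-k|u+q(v^N,k)e\big)=\sum_j\int_{c_j^-}^{c_j^+}\sgn(\xi-k)\,r_j\,\delta_0(x-X_j)\dd\xi,
\]
where
\begin{align*}
r_j&=u_1-\p_tX_j-(u_2+f'(\xi))\p_zX_j\\
&=(u_1-h_t)+f'(\xi)(\tau_t-h_z)-u_2h_z+(u_2+f'(\xi))\lambda_j\tau_z+\tau_t\big(\lambda_j-f'(\xi)\big).
\end{align*}
The first four terms are accounted for in \eqref{e:error}. The last one vanishes for a rarefaction. For a shock, $X_j$ does not depend on $\xi$, and monotonicity of $f'$ gives $\tau\int_{c_j^-}^{c_j^+}\sgn(\xi-k)(\lambda_j-f'(\xi))\dd\xi\le0$. The last term can thus be discarded unless $\tau\tau_t<0$.
\end{proof}

\subsection{The flow generated by a thin sheet}
Let $P$ be the $L^2$ projection onto the span of $\cos z$ and $\sin z$. For a function $\varrho$ on $\mathbb T$ with $|\varrho|\le1$, put
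\begin{equation}\label{e:moments}
m(z)=\int\varrho\dd x,\qquad M=\|\varrho\|_1,\qquad M_*=\iint|x|^{1/2}|\varrho|\dd x\dd z .
\end{equation}

\begin{lemma}\label{l:stokes}
If $L$ exceeds an absolute constant, there are a smooth function $K(z)$ and a number $\kappa>0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $S\in L^1(\R/2\pi\Z)$, the function $U=-K'*S$ satisfies
\[
PU_z=\kappa PS,\qquad\|(1-P)U_z\|_\infty\le C\exp(-L)\,\kappa\|S\|_1 .
\]
\item The velocity $u'=\cS[\varrho]$ satisfies $\|u_1'\|_\infty\le C_LM$ and $\|u'\|_{W^{1,\infty}}\le C_LM^{1/2}$.
\item If $m+S_z$ is constant, then for $|x|\le1$,
\begin{gather*}
\|u_1'(x,\cdot)-U\|_1\le C_L\big(|x|^{1/2}\|m\|_1+M_*\big),\\
\|u_1'(x,\cdot)\|_1\le C_L\big(\|S\|_1+M_*\big),\qquad\|u_2'(x,\cdot)\|_1\le C_L\big(\|m\|_1+M_*\big).
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u'=G*\varrho$, with $G=(G_1,G_2)$ periodic. The multiplier of $G_1$ is $-\xi_1\xi_2/(\mu|\xi|^4)$. Inverting it on the cylinder $\R\times(\R/2\pi\Z)$ and summing over the lattice gives
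\[
G_1(x,z)=\sum_{j\in\Z}G_0\big(x-jL,\,z-\tfrac{j\pi}2\big),\qquad
G_0(x,z)=\frac{x}{4\pi\mu}\sum_{k\ge1}\exp(-k|x|)\sin kz=\frac{x\sin z}{8\pi\mu(\cosh x-\cos z)} .
\]
Define $K=G_1(0,\cdot)$. The term $j=0$ vanishes, and pairing $j$ with $-j$ gives
\[
K(z)=\frac1\pi\sum_{k\ge1}\kappa_k\cos kz,\qquad\kappa_k=\frac L{2\mu}\sum_{j\ge1}j\exp(-kjL)\sin\frac{kj\pi}2 .
\]
For large $L$ we have $\kappa:=\kappa_1>0$ and $\sum_{k\ge2}k^2|\kappa_k|\le C\exp(-L)\kappa$. This proves (a).

The function $G_1$ is bounded, $G_2$ has a logarithmic singularity, and $|\nabla G|$ is at most $C_L$ divided by the distance to the lattice. Together with $|\varrho|\le1$, this proves (b).

The gradient bound also gives $\|G(x,\cdot)-G(x',\cdot)\|_1\le C_L|x-x'|^{1/2}$. Therefore
\[
\|u'(x,\cdot)-G(x,\cdot)*m\|_1\le C_LM_* .
\]
The function $G_1(x,\cdot)$ has mean zero, so $G_1(x,\cdot)*m=-\p_zG_1(x,\cdot)*S$, which equals $U$ at $x=0$. Finally, $\|G_2(x,\cdot)\|_1$ and $\|\p_zG_1(x,\cdot)\|_1$ are bounded for $|x|\le1$. For the latter, note that $G_0(x,\cdot)$ is uniformly bounded and has two intervals of monotonicity. These facts prove (c).
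\end{proof}

\subsection{Growth of small perturbations}
For small $y>0$, define
\[
\ell=\log(1/y),\qquad\sigma=\sigma_0\ell^2,\qquad\sigma_0=(\kappa\beta/3)^{1/3},
\]
and let $N(y)$ be the largest multiple of $3$ with $x_N\ge\ell^{11/2}y$. As $y\to0$,
\begin{equation}\label{e:N}
N\sim\ell^6,\qquad x_N\sim\ell^{11/2}y,\qquad\min_{j_0\le j<N}(x_j-x_{j+1})\ge\frac{x_N}{6N^{5/6}}\sim\tfrac16\ell^{1/2}y .
\end{equation}
So if $|\tau|\le y$, the waves in \eqref{e:v} do not meet, and the discarded stripes have total width $o(Ny)$.

We will choose four parameters in this order: $\eta$ small, $L$ large, $\eps$ small, and $y_*$ small. The symbol $o(1)$ denotes a quantity that tends to zero with $y_*$ when the other three are fixed. All estimates are uniform in the initial amplitude $y_0\in(0,y_*^2)$.

With $\sigma$ and $N$ evaluated at $y_0$, put
\begin{gather*}
\tau(0,z)=y_0\cos z,\qquad h(0,z)=\sigma y_0\sin z,\qquad S(0,z)=\kappa^{-1}\sigma^2y_0\cos z,\\
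c(0,x,z)=v^N(0,x,z)-S_z(0,z)\,x_N^{-1}1_{(-2x_N,-x_N)}(x).
\end{gather*}
The last term is $o(1)$ and is supported where $v^N=\alpha_0$, so $c(0)$ takes values in $[0,1]$. Let $c$ be an entropy solution with this datum, as given by Theorem \ref{t:exist}, and let $u$ be its velocity.

Put $\varrho=c-c_0$, and define $m$, $M$, and $M_*$ by \eqref{e:moments}. The excess vertical flux is
\[
J(t,z)=\int\Big(f(c)-f(c_0)+(c-\alpha_0)u_2-(c_0-\alpha_0)u_2^0\Big)\dd x .
\]
We extend $S$, $h$, and $\tau$ to $t>0$ by
\begin{equation}\label{e:odes}
S_t=J,\qquad h_t=U:=-K'*S,\qquad\tau_t=Ph_z .
\end{equation}
Then $\tau=\operatorname{Re}(Y(t)\exp(iz))$ for a complex $C^3$ function $Y$, and Lemma \ref{l:stokes}(a) gives
\begin{equation}\label{e:tau}
\tau_{tt}=\kappa PS,\qquad\tau_{ttt}=\kappa PJ .
\end{equation}
From now on $y=|Y(t)|$, and $\ell$ and $\sigma$ are evaluated at $y$. We put $p_1=Y'/(\sigma Y)$ and $p_2=Y''/(\sigma Y')$, both of which equal $1$ at $t=0$.

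\begin{prop}\label{p:growth}
Put $C_0=1+\frac43(\beta+|\beta'|)$ and $C_1=5+12C_0/\beta$. The parameters can be chosen so that, until $y$ reaches $y_*$,
\begin{equation}\label{e:boot}
|p_1-1|^2+|p_2-1|^2\le\eta^2,\qquad\kappa\|S\|_1\le C_1\sigma^2y,\qquad\|m\|_1\le\ell^6y,\qquad M\le y^{3/4}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{e:N}, these inequalities are strict at $t=0$, and all the quantities are continuous in time. Assume that they hold on $[0,T]$, with $y\le y_*$ there. We show that the last three remain strict, and that the left side of the first is decreasing whenever it equals $\eta^2$.

\emph{Step 1: First consequences.}
Since $y'/y=\sigma\operatorname{Re}p_1$, for $\eta\le\frac12$ we have
\begin{equation}\label{e:rate}
\tfrac12\sigma\le y'/y\le2\sigma,\qquad\text{that is,}\qquad\tfrac12\sigma_0\le(1/\ell)'\le2\sigma_0 .
\end{equation}
Thus $y$ is increasing, and $T\le1$ if $y_*$ is small. Differentiating $\sigma^ay$ gives
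\begin{equation}\label{e:int}
\int_0^t\sigma^{a+1}y\dd s\le4(\sigma^ay)(t),\qquad-1\le a\le2 .
\end{equation}
The function $h$ has mean zero in $z$. By \eqref{e:odes}, \eqref{e:int}, and Lemma \ref{l:stokes}(a),
\begin{equation}\label{e:h}
|\tau|+|\tau_z|\le2y,\qquad|\tau_t-h_z|\le C\exp(-L)\sigma y,\qquad|\tau_t|+|h|+|h_z|\le C\sigma y .
\end{equation}

Next we locate the support of $c-\alpha_0$. Initially it lies in $|x|\le\frac32\eps^2$. Testing \eqref{e:entropy}, for $k=\alpha_0$, with a nondecreasing function of $|x|-\int_0^t\|u_1\|_\infty$ shows that it spreads horizontally at speed at most $\|u_1\|_\infty\le C_Ly_*^{3/4}$. So it stays in $|x|\le2\eps^2$.

Integrating the equation for $c$ in $x$ now gives $m_t+J_z=0$. Hence $m+S_z$ remains constant, and Lemma \ref{l:stokes}(c) applies to $u'=u-u^0$. Part (b) of that lemma, applied to $c-\alpha_0$, gives
\begin{equation}\label{e:usmall}
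\|u\|_{W^{1,\infty}}\le C_L\eps\le1 .
\end{equation}

\emph{Step 2: The weighted mass.}
For any $N$, the function $c_0^N$ solves the scalar law for $u$ with error $|u_1||\p_xc_0^N|$. Test \eqref{e:kato} with $(|x|^{1/2}-\delta)_+$, and let $N\to\infty$ and then $\delta\to0$. In the sense of distributions in time,
\[
M_*'\le\sum_{j\ge j_0}x_j^{1/2}\|u_1(x_j,\cdot)\|_1+\|u_1\|_\infty\iint|x|^{-1/2}|\varrho|\le C_L\eps\big(\|S\|_1+M_*\big)+C_LM^{3/2} .
\]
Here we split the last integral at $|x|=M$. At $t=0$ we have
\[
M_*\le C\big(\eps\sigma y+N(\sigma y)^{3/2}+x_N^{3/2}\big)\le C\eps\sigma y .
\]
Since $M^{3/2}\le y^{9/8}$, Gr\"onwall's inequality and \eqref{e:int} give
\begin{equation}\label{e:Mstar}
M_*\le C_L\eps\,\sigma y\qquad\text{on }[0,T].
\end{equation}

\emph{Step 3: Comparison with the tilted stripes.}
Fix $t\le T$, and freeze $N=N(y(t))$. By \eqref{e:N} and the monotonicity of $y$, Lemma \ref{l:v} applies to $v^N$ on all of $[0,t]$. The measure $|\p_xv^N|(s,\cdot,z)$ is a sum of fewer than $N$ measures of mass at most one, and the one with index $j$ is supported within $C(\sigma y)(s)$ of $x_j$.

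We estimate the mass of \eqref{e:error} at a time $s\le t$. By Lemma \ref{l:stokes}, the term $|u_1-h_t|$ contributes at most
\[
C\sum_{j_0\le j<N}\Big(\|u_1(x_j,\cdot)-U\|_1+\sigma y\|\nabla u_1\|_\infty\Big)\le C_L\big(\eps\|m\|_1+NM_*+NM^{1/2}\sigma y\big).
\]
By \eqref{e:h} and \eqref{e:usmall}, the next three terms contribute at most
\[
CN\big(\exp(-L)\sigma y+C_L\eps\sigma y+y\big).
\]
For the last term, note that $\tau$ and $\tau_t$ are sinusoids whose phases differ by $|\arg p_1|\le2\eta$. They have opposite signs on a set of length $O(\eta)$, and on that set $|\tau_t|\le C\eta\sigma y$. This term therefore contributes at most $CN\eta^2\sigma y$.

At time zero, $c$ and $v^N$ differ only where $|x|\le Cx_N$, and $x_N=o(1)(\ell^6y)(t)$. We integrate \eqref{e:kato} and use \eqref{e:boot}, \eqref{e:int}, and \eqref{e:Mstar}. At time $t$ this gives
\begin{equation}\label{e:compare}
\|c-v^N\|_1\le\Theta\,\ell^6y,\qquad\Theta=C\big(\eta^2+\exp(-L)\big)+C_L\eps+o(1).
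\end{equation}
Below, $\Theta$ denotes any quantity of this form.

\emph{Step 4: The flux.}
The convective part of $J$ equals
\[
u_2(0,z)\,m+\int\varrho\,\big(u_2(x,z)-u_2(0,z)\big)\dd x+\int(c_0-\alpha_0)\,u_2'\dd x .
\]
By \eqref{e:usmall} and Lemma \ref{l:stokes}(c), its $L^1$ norm is at most $C_L\eps(\|m\|_1+M_*)\le C_L\eps\ell^6y$. For the rest of $J$, and for $m$, we use \eqref{e:compare}, \eqref{e:N}, and Lemma \ref{l:v}(a). We obtain
\begin{equation}\label{e:J}
\|m\|_1+\Big\|J-\frac{\ell^6}3\big(\beta\tau+\beta'|\tau|\big)\Big\|_1\le\Theta\,\ell^6y .
\end{equation}

Once $\Theta<1$, the third inequality in \eqref{e:boot} is strict. So is the fourth, because
\[
M\le\|c-v^N\|_1+\|v^N-c_0\|_1\le C\ell^6\sigma y .
\]
Moreover, $\kappa\|J\|_1\le C_0\kappa\ell^6y=3C_0\sigma^3y/\beta$. By \eqref{e:int}, $\kappa\|S\|_1\le(4+12C_0/\beta)\sigma^2y$, so the second is strict as well.

\emph{Step 5: The first inequality.}
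The function $|\tau|$ has period $\pi$, so $P|\tau|=0$. Hence \eqref{e:tau} and \eqref{e:J} give
\[
Y'''=\sigma^3(1+r)Y,\qquad|r|\le\Theta .
\]
By \eqref{e:rate}, $|\sigma'|/\sigma^2\le4/\ell=o(1)$. Therefore
\[
\frac{p_1'}\sigma=p_1(p_2-p_1)+o(1),\qquad\frac{p_2'}\sigma=\frac{1+r}{p_1}-p_2^2+o(1).
\]
Put $a_i=p_i-1$. Up to errors of size $\Theta$, the two right sides are $a_2-a_1$ and $-a_1-2a_2$. The cross terms cancel in the energy identity, which leaves
\[
\frac1{2\sigma}\big(|a_1|^2+|a_2|^2\big)'\le-|a_1|^2-2|a_2|^2+\eta\,\Theta .
\]
Choose $\eta$, $L$, $\eps$, and $y_*$, in this order, so that $\Theta<\eta$. Then the right side is negative when $|a_1|^2+|a_2|^2=\eta^2$. The choice of $L$ involves only the constants $C$, so it does not depend on the viscosity.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{t:nonunique}]
Since $y_0<y_*^2$, \eqref{e:rate} shows that $y$ does not reach $y_*$ before the time $t_*=1/(4\sigma_0\log(1/y_*))$. It also shows that $1/\ell\ge\sigma_0t/2$ on $[0,t_*]$. By \eqref{e:tau}, the sinusoid $Pm=-PS_z$ has amplitude $|Y''|/\kappa\ge\sigma^2y/(4\kappa)\ge y$. Hence
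\begin{equation}\label{e:lower}
\|c(t)-c_0\|_1\ge\|m\|_1\ge y\ge\exp\Big(-\frac2{\sigma_0t}\Big),\qquad0<t\le t_* .
\end{equation}
Neither $t_*$ nor this bound depends on $y_0$.

Now let $y_0\to0$ along a sequence. The data converge to $c_0$ in $L^1$, and the velocities are uniformly Lipschitz. By \eqref{e:omega} and the equation, a subsequence converges in $C([0,T];L^1)$ for every $T$. The limit is an entropy solution with datum $c_0$, and it satisfies \eqref{e:lower}. It takes values in $[\alpha_0,\alpha_2]$, because $\int(c-\alpha_2)_+$ and $\int(\alpha_0-c)_+$ are nonincreasing.

Finally, for each $t_1\ge0$, the function $c((t-t_1)_+)$ is again an entropy solution with datum $c_0$. These solutions leave $c_0$ at different times, so they are distinct.
\end{proof}

\end{document}
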